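# The exact loss in marginal inference with local mixture models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anaya-Izquierdo and Marriott showed that, for a fixed sample, replacing a mixture of width ε^{1/2} by its local mixture of order r changes the marginal posterior of the mean by O(ε^{(r+1)/2}). We determine this loss as a function of both ε and the sample size n. For regular priors, the total variation error is O(ε^{(r+1)/2} + √n ε^{r+3/2}), and we find the second term explicitly. Generically, the approximation breaks down exactly at n ≍ ε^{−(2r+3)}. Moment-matching arguments reach only n ≪ ε^{−(r+1)}.

## 1. Setting and earlier results

Let $f_\mu(x)=f(x;\mu)$ be a regular natural exponential family in its mean parametrisation, with variance function $V$, so that $\partial_\mu f=(x-\mu)f/V(\mu)$. Integrals in $x$ are taken against the base measure, whose support is $\mathcal X$. Fix $r\ge2$ and assume $|\mathcal X|\ge r+1$, since otherwise the model of order $r$ is not identified.

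Let $J$ be a compact interval in the open mean domain. Let $\mathcal U$ be the set of laws on $[-1,1]$ with mean zero. For $(\mu,\nu)\in J\times\mathcal U$ and small $h=\varepsilon^{1/2}$, the exact mixture and the local mixture of order $s$ are
$$g_\infty(x)=\int f(x;\mu+hu)\,\nu(du),\qquad g_s=f+\sum_{k=2}^s\lambda_kf^{(k)},$$
where
$$f^{(k)}=\partial_\mu^kf,\qquad \lambda_k=h^ka_k,\qquad a_k=\frac1{k!}\int u^k\,d\nu .$$

Given a prior $\Pi$ on $J\times\mathcal U$ and data $x_1,\dots,x_n$, put
$$\ell_s=\sum_i\log g_s(x_i),\qquad q_s=\frac{e^{\ell_s}}{\int e^{\ell_s}d\Pi},\qquad d\Pi_s=q_s\,d\Pi .$$
Write $\mathbb E_s$ for expectation under $\Pi_s$, and $\Pi_s^\mu$ for its $\mu$-marginal. Thus $\Pi_r^\mu$ is the marginal posterior in the finite-dimensional local model under the induced prior, as in [1]. The loss is
$$\Delta=\mathrm{TV}(\Pi_\infty^\mu,\Pi_r^\mu)=\sup_A|\Pi_\infty^\mu(A)-\Pi_r^\mu(A)|.$$

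**Earlier results.** This survey is from memory.

* The main theorem of [1], Theorem 6, fixes the sample and assumes $g_r(x_i)\ge C>0$. It bounds the difference of the unnormalised marginals by $O(h^{r+1})$. Its proof multiplies $n$ factors $1+O(h^{r+1})$, so for growing $n$ it gives at best $\Delta=O(nh^{r+1})$. The later local mixture work I know, such as [2, 3], concerns extensions of the model, identification and computation.
* The strongest applicable technique I know is moment matching, developed sharply for Gaussian mixtures in [4, 5]. Matching $r$ moments gives Hellinger distance $O(h^{r+1})$, which tensorises to $O(\sqrt n\,h^{r+1})$. I have not seen this written out for local mixture posteriors, but I treat **$\sqrt n\,h^{r+1}$ as the known benchmark**.
* Misspecified and semiparametric Bernstein–von Mises theorems [6, 7] give Gaussian limits as $n\to\infty$. They do not compare these two posteriors uniformly in $(n,h)$.

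## 2. New results

Put $R=2r+3$ and $z=(\mu,a_2,\dots,a_R)\in Z:=J\times[-1,1]^{R-1}$. Fix a true value $(\mu_0,\nu_0)$ with $\mu_0\in\operatorname{int}J$. Let $p_0$ be its exact mixture density, and let $z_0,a_k^0,\lambda_k^0$ be its coordinates.

Fix an arbitrarily large integer $L\ge4r+8$ and put $N=4LR$. Write $\mathbb P_n$ for the sample average. A sample from $\mathcal X$ is **$M$-typical** if
$$n\le h^{-L},\qquad \max_i|x_i|\le h^{-1/2},\qquad \Big|\mathbb P_nx^j-\int x^jp_0\Big|\le \frac M{\sqrt n}\quad(1\le j\le N).$$
By Chebyshev's inequality and exponential tails, an i.i.d. sample from $p_0$ of size $n\le h^{-L}$ is $M$-typical with probability at least $1-CM^{-2}-Ch^{-L}e^{-c/\sqrt h}$. Every fixed sample is $M$-typical for large $M$ and small $h$.

We use either of two conditions on the prior, which does not depend on $h$ or $n$.

**(P)** The law of $z$ has a density $w$ that is Lipschitz on a compact convex set $K\subset Z$ and zero outside it. Moreover $z_0\in\operatorname{int}K$ and $w(z_0)>0$.

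The conditional law of $\nu$ given $z$ is arbitrary. For example, $z$ may be uniform on the set of its possible values, with $\nu_0$ having more than $R$ support points.

**(P′)** Given $\nu$, the mean $\mu$ has a density $\pi(\mu\mid\nu)$ on $J$ whose logarithm is Lipschitz, uniformly in $\nu$. For some $c,\alpha>0$, the vector $a=(a_2,\dots,a_R)$ satisfies $\Pi(|a-a'|\le t)\ge ct^\alpha$ for all $0<t\le1$ and all $a'$ near $a^0$.

Condition (P′) requires no smoothness of the prior on $\nu$.

The function $P_k(x;\mu)=f^{(k)}/f$ is a polynomial of degree $k$ in $x$. Let $\|\cdot\|$ be the norm of $L^2(f_{\mu_0})$, and let $\Phi$ be the standard normal distribution function. Define
$$\kappa=\min_{\deg T\le r}\|P_{r+1}(\cdot;\mu_0)-T\|^2,\qquad B=\{2+V''(\mu_0)\}\,\kappa\,a_2^0\,a_r^0\,a_{r+1}^0,$$
$$\Psi(t)=2\Phi\Big(\frac{|B|\,t}{2\sqrt{V(\mu_0)}}\Big)-1 .$$

**Theorem A.** Assume (P). For each $M$ there are $C,h_0>0$ with the following property. For $h\le h_0$ and every $M$-typical sample, $g_r(x_i)>0$ at all parameter values, and
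$$\boxed{\ \big|\Delta-\Psi(\sqrt n\,h^{2r+3})\big|\le C\big(h^{r+1}+\sqrt n\,h^{2r+4}\big).\ }$$
In particular, $\Delta\le C(h^{r+1}+\sqrt n\,h^{2r+3})$.

**Theorem B.** Under (P′), the same formula holds for $n\ge2$ with error bound $C(n^{-1/2}+h^2+\sqrt n\,h^{2r+4})\log n$.

**Corollary C (sharp threshold).** Assume (P) or (P′), and $B\neq0$. As $h\to0$, we have $\Delta-\Psi(\sqrt n\,h^{2r+3})\to0$ uniformly over $M$-typical samples. Hence, along such samples,
$$\Delta\to0\iff n\varepsilon^{2r+3}\to0,\qquad \Delta\to1\iff n\varepsilon^{2r+3}\to\infty .$$

Note that $\kappa>0$ exactly when $|\mathcal X|\ge r+2$. So for the normal, Poisson, gamma and negative binomial families, and for binomials of size greater than $r$, we have $B\ne0$ whenever moments $r$ and $r+1$ of $\nu_0$ are nonzero.

| Method | Bound on the loss | Tends to zero for |
|---|---|---|
| Proof in [1] | $nh^{r+1}$ | $n\ll\varepsilon^{-(r+1)/2}$ |
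| Moment matching | $\sqrt n\,h^{r+1}$ | $n\ll\varepsilon^{-(r+1)}$ |
| Theorem A | $h^{r+1}+\sqrt n\,h^{2r+3}$ | $n\ll\varepsilon^{-(2r+3)}$ (sharp) |

The fixed-sample rate of [1] therefore persists up to $n=\varepsilon^{-(r+2)}$, beyond the point where the benchmark becomes vacuous.

Unlike [1], we impose a condition on the prior. Section 8 shows that no result valid for all priors can pass the benchmark threshold, and that the term $h^{r+1}$ is also sharp.

**Idea of the proof.** Exact mixtures are closed under exponential tilting, a classical fact in mixture theory [8]. We show that local mixtures are closed under infinitesimal tilting up to one explicit term of size $h^{r+2}$. The misspecification has size $h^{r+1}$, and the bias in $\mu$ is the product of the two.

We pass from this identity to posteriors by Stein's method, which was used to compare posteriors in [9]. Moving along a least favourable direction is a standard semiparametric idea [7].

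## 3. Likelihood estimates

From now on the sample is $M$-typical and $h$ is small. Constants may depend on the family, $J,r,L,M$, the prior and the true value. They never depend on $h$, $n$, the sample or the running parameter. Sections 3 and 4 do not use the prior.

Differentiating $\int f=1$ and $\int xf=\mu$ gives
$$\int f^{(k)}=0\quad(k\ge1),\qquad \int xf^{(k)}=0\quad(k\ge2).\tag{1}$$
Also $P_{k+1}=\partial_\mu P_k+(x-\mu)P_k/V$. So the coefficients of $P_k$ are smooth in $\mu$, and the leading one is $V^{-k}$.

We regard polynomials as functions on $\mathcal X$. By equivalence of norms in finite dimension and typicality, polynomials $T,U$ of degree at most $N$ satisfy
$$\|TU\|\le C\|T\|\|U\|,\qquad \mathbb P_n|T|\le C\|T\|,\qquad \Big|\mathbb P_nT-\int Tp_0\Big|\le \frac{C\|T\|}{\sqrt n}.\tag{2}$$

Put $G_s=g_s/f$ and $S=4R+3$. At each data point, $|P_k|\le Ch^{-k/2}$, and $f(x_i;m)/f(x_i;\mu)\le C$ for $|m-\mu|\le h$. With Taylor's theorem, this gives
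$$G_s(x_i)=1+O(h)\quad(s\le S),\qquad G_\infty(x_i)=G_S(x_i)+O(h^{2R+2}).\tag{3}$$
This proves the positivity assertion of the theorems.

For $s\in\{r,R\}$, the formula for $g_s$ makes sense for every $z\in Z$. Define
$$\Lambda_s=\sum_{k=2}^s(\lambda_k-\lambda_k^0)P_k(\cdot;\mu_0),\qquad d_s=|\mu-\mu_0|+\|\Lambda_s\|,$$
$$e_s=n^{-1/2}+h^{s+1},\qquad \tau_s=\sqrt n\,h^{s+1}.$$
Each $d_s$ is a seminorm of $z-z_0$. Write $\theta=(\mu,\lambda_2,\dots,\lambda_r)$. Since $1,P_1,\dots,P_r$ are linearly independent on $\mathcal X$,
$$d_r\asymp|\theta-\theta_0|,\qquad |d_R-d_r|\le Ch^{r+1}.\tag{4}$$

For $\deg T\le N$ we also have
$$\Big|\int T(p_0-g_s)\Big|\le C\|T\|(h^{s+1}+d_s).\tag{5}$$
Indeed, Taylor expansion of $m\mapsto\int Tf_m$ proves this at $z=z_0$. Changing $\lambda^0$ to $\lambda$ then costs at most $\|T\|\|\Lambda_s\|$. Changing $\mu_0$ to $\mu$ costs at most $C\|T\||\mu-\mu_0|$.

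**Lemma 1.** Let $s\in\{r,R\}$, $z\in Z$, $\deg T\le S$ and $\int Tf_\mu=0$. Then
$$\mathbb P_n\frac T{G_s}=\int T(p_0-g_s)+O\big(\|T\|\{n^{-1/2}+h^2(e_s+d_s)\}\big).$$
In particular, $|\mathbb P_n(T/G_s)|\le C\|T\|(e_s+d_s)$.

*Proof.* Normalise $\|T\|=1$, and let $U=T\sum_{j<L}(1-G_s)^j$. Since $\|1-G_s\|=O(h^2)$, we have $\|U-T\|=O(h^2)$. By (2) and (3),
$$\mathbb P_n(T/G_s-U)=\mathbb P_n\{T(1-G_s)^L/G_s\}=O(h^{2L}).$$
Also $\int Ug_s=\int T\{1-(1-G_s)^L\}f_\mu=O(h^{2L})$. Since $h^{2L}\le n^{-1/2}$, (2) gives
$$\mathbb P_n(T/G_s)=\int U(p_0-g_s)+O(n^{-1/2}).$$
Now apply (5) to $U-T$ and to $T$. ∎

**Lemma 2.** For $s\in\{r,R\}$ and all parameter values:

(a) $-C(d_s^2+e_sd_s)\le n^{-1}\{\ell_s(z)-\ell_s(z_0)\}\le-cd_s^2+Ce_sd_s$.

(b) $|\ell_t-\ell_s|\le Cnh^{s+1}(e_s+d_s)$ for $t\in\{R,\infty\}$ with $t>s$.

*Proof.* (a) The middle expression equals $A_1+A_2+A_3$, where
$$A_1=\int_{\mu_0}^\mu\frac{\bar x-u}{V(u)}du,\qquad A_2=\mathbb P_n\log\Big(1+\frac{\Lambda_s}{G_s|_{z_0}}\Big),\qquad A_3=\int_{\mu_0}^\mu\mathbb P_n\frac{\partial_\mu G_s}{G_s}\Big|_{(u,\lambda)}du .$$

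Up to an error $O(e_sd_s)$, the term $A_1$ lies between $-C(\mu-\mu_0)^2$ and $-c(\mu-\mu_0)^2$.

For $A_2$, use (3) and the inequalities $y-y^2\le\log(1+y)\le y-y^2/3$ for $|y|\le1/2$. The linear term is $O(e_sd_s)$ by Lemma 1 at $z_0$. By (2),
$$\mathbb P_n\Lambda_s^2=(1+O(h))\|\Lambda_s\|^2+O(e_sd_s).$$
So, up to $O(e_sd_s)$, the term $A_2$ lies between $-C\|\Lambda_s\|^2$ and $-c\|\Lambda_s\|^2$.

Finally, $\partial_\mu G_s=\sum_{k=2}^s\lambda_k\{P_{k+1}-(x-\mu)P_k/V\}$ has norm $O(h^2)$, and it has $f_\mu$-mean zero by (1). Lemma 1 gives $|A_3|\le Ch^2d_s(e_s+d_s)$, which is absorbed for small $h$.

(b) Put $T=G_{\min(t,S)}-G_s$. It has $f_\mu$-mean zero and norm $O(h^{s+1})$. By (2) and (3),
$$n^{-1}(\ell_t-\ell_s)=\mathbb P_n(T/G_s)+O(h^{2s+2}).$$
Apply Lemma 1. ∎

Combining (a) and (b) gives
$$-C(d_R^2+e_R^2)\le n^{-1}\{\ell_\infty(\mu,\nu)-\ell_R(z_0)\}\le-cd_R^2+Ce_R^2.\tag{6}$$

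## 4. The tilting identity and the bias

Define
$$v=V+2\lambda_2+\sum_{k=2}^rV^{(k)}\lambda_k,\qquad \chi=(v-V)\lambda_r,\qquad v_0=v(\theta_0).$$
Both $v$ and $\chi$ are uniformly Lipschitz in $\theta$. They satisfy $v=V+O(h^2)$ and $\chi=O(h^{r+2})$.

**Lemma 3.** There is a vector field $\xi=\partial_\mu+\sum_{j=2}^rb_j\partial_{a_j}$, with the $b_j$ bounded in $C^1(Z)$ uniformly in $h$, such that
$$v\,\xi g_r=(x-\mu)g_r+\chi f^{(r+1)}.\tag{7}$$

*Proof.* Differentiating $(x-\mu)f=Vf'$ $k$ times gives
$$(x-\mu)f^{(k)}=kf^{(k-1)}+\sum_{i=0}^k\binom kiV^{(k-i)}f^{(i+1)}.$$
Set $\lambda_0=1$ and $\lambda_1=0$. Then $(x-\mu)g_r=\sum_{j=1}^{r+1}c_jf^{(j)}$, where
$$c_j=(j+1)\lambda_{j+1}1_{\{j<r\}}+\sum_{k=j-1}^r\binom k{j-1}V^{(k-j+1)}\lambda_k .$$
In particular, $c_1=v$ and $c_{r+1}=V\lambda_r$.

For $2\le j\le r$, the difference $c_j-V\lambda_{j-1}$ is a linear combination of $\lambda_j,\dots,\lambda_r$ with smooth coefficients. The product $(v-V)\lambda_{j-1}$ also contains the factor $h^j$. Hence
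$$b_j:=h^{-j}(c_j-v\lambda_{j-1})/v$$
is bounded in $C^1(Z)$. Since $\partial_\mu g_r=\sum_{j=1}^{r+1}\lambda_{j-1}f^{(j)}$ and $\partial_{a_j}g_r=h^jf^{(j)}$, comparing coefficients gives (7). ∎

Put $Y(\theta)=\mathbb P_n(P_{r+1}/G_r)$. Dividing (7) by $g_r$ and summing over the sample gives
$$\xi\ell_r=n(\bar x-\mu+\chi Y)/v.\tag{8}$$

**Lemma 4.** Suppose $\tau_r>1$. Let $\hat\theta$ maximise $\ell_r$ over $\Theta=J\times\prod_{k=2}^r[-h^k,h^k]$. Then:

(a) $|\hat\theta-\theta_0|\le Ch^{r+1}$, and $\hat\theta$ is interior.

(b) On $\Theta$, we have $|\nabla^2_\theta\ell_r|\le Cn$ and
$$-Cn|\theta-\hat\theta|^2\le\ell_r(\theta)-\ell_r(\hat\theta)\le-cn|\theta-\hat\theta|^2.$$

(c) $Y(\hat\theta)=O(h^{r+1})$, and
$$\hat\mu-\bar x=\chi(\hat\theta)Y(\hat\theta)=Bh^{2r+3}+O(h^{2r+4}+h^{r+2}n^{-1/2}).$$

*Proof.* (a) Here $e_r\le2h^{r+1}$, so Lemma 2(a) and (4) give the bound. The point $\hat\theta$ is interior because $|a_k^0|\le1/2$ and $\mu_0\in\operatorname{int}J$.

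(b) We have
$$n^{-1}\nabla^2\ell_r=\mathbb P_n\{\nabla^2g_r/g_r-(\nabla g_r/g_r)^{\otimes2}\}.$$
The entries of $\nabla^2g_r/f$ are polynomials of bounded norm and $f_\mu$-mean zero. Also $\nabla g_r/f=(P_1,\dots,P_r)+O(h^2)$ in norm. By (2), (3) and $n^{-1/2}\le h$,
$$n^{-1}\nabla^2\ell_r=-I+O(h+|\mu-\mu_0|),$$
where $I$ is the positive definite Gram matrix of $P_1,\dots,P_r$ at $\mu_0$.

Taylor expansion at $\hat\theta$ now gives the lower bound everywhere. It gives the upper bound on $\{|\mu-\mu_0|\le\delta\}$ for a small fixed $\delta$. Outside that set, Lemma 2(a) gives
$$\ell_r(\theta)-\ell_r(\hat\theta)\le\ell_r(\theta)-\ell_r(\theta_0)\le-cn,$$
which suffices because $\Theta$ is bounded.

(c) The bound on $Y(\hat\theta)$ follows from Lemma 1. The first equality is (8) at the critical point $\hat\theta$. It remains to evaluate $\chi(\hat\theta)$ and $Y(\hat\theta)$.

At $\mu_0$, let $\Gamma=P_{r+1}-\sum_{k=1}^r\gamma_kP_k$ be the component of $P_{r+1}$ orthogonal to all polynomials of degree at most $r$. No constant term is needed, by (1). Let $\hat\Gamma$ be the same combination of the $P_k(\cdot;\hat\mu)$. It has $f_{\hat\mu}$-mean zero, and $\|\hat\Gamma-\Gamma\|=O(h^{r+1})$.

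The likelihood equations at $\hat\theta$ are
$$\mathbb P_n(P_k/G_r)=0\quad(2\le k\le r),\qquad \mathbb P_n(P_1/G_r)=-\hat\lambda_rY(\hat\theta).$$
Write $\hat g_r,\hat G_r$ for the values at $\hat\theta$. These equations, Lemma 1 and (5) give
$$(1+\gamma_1\hat\lambda_r)Y(\hat\theta)=\mathbb P_n(\hat\Gamma/\hat G_r)=\int\Gamma(p_0-\hat g_r)+O(n^{-1/2}+h^{r+3}).$$

Let $\psi(m)=\int\Gamma f_m$. Then $\psi^{(k)}(\mu_0)=0$ for $0\le k\le r$, and $\psi^{(r+1)}(\mu_0)=\kappa$. Therefore
$$\int\Gamma p_0=\int\psi(\mu_0+hu)\,\nu_0(du)=\kappa a_{r+1}^0h^{r+1}+O(h^{r+2}),$$
$$\int\Gamma\hat g_r=\psi(\hat\mu)+\sum_{k=2}^r\hat\lambda_k\psi^{(k)}(\hat\mu)=O(h^{r+3}).$$
Thus
$$Y(\hat\theta)=\kappa a_{r+1}^0h^{r+1}+O(h^{r+2}+n^{-1/2}).$$
By (a),
$$\chi(\hat\theta)=\{2+V''(\mu_0)\}a_2^0a_r^0h^{r+2}+O(h^{r+3}).$$
Multiplying these two expansions proves (c). ∎

## 5. Posterior estimates

We treat three cases together. Let $\hat z$ have its first $r$ coordinates determined by $\hat\theta$ and its other coordinates equal to those of $z_0$.

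| Case | $s$ | Range | $z_*$ | $\rho$ | $m$ |
|---|---|---|---|---|---|
| (i) | $r$ | $\tau_r\le1$ | $z_0$ | $\sqrt n\,d_r$ | $\bar x$ |
| (ii) | $R$ | $\tau_R\le1$ | $z_0$ | $\sqrt n\,d_R$ | $\bar x$ |
| (iii) | $r$ | $\tau_r>1$ | $\hat z$ | $\sqrt n\,\lvert\theta-\hat\theta\rvert$ | $\hat\mu$ |

In each case $|z_*-z_0|\le Ch$, and $\rho$ is a seminorm of $z-z_*$ with $\rho\le C\sqrt n|z-z_*|$. Lemmas 2(a) and 4(b) give
$$-C-C\rho^2\le\ell_s(z)-\ell_s(z_*)\le C-c\rho^2\qquad(z\in Z).\tag{9}$$
Put
$$W=1+\rho,\qquad D_s=\xi\ell_s-n(m-\mu)/v_0.$$

**Lemma 5.** In all three cases, $|D_s|\le C(W^2+\tau_rW)$. In cases (i) and (ii), moreover, $D_s=H+F_s$, where $H$ does not depend on $s$ and
$$|H|\le C(W^2+\tau_rW),\qquad |F_s|\le C\tau_rW .$$

*Proof.* By (7), $\xi g_s=(x-\mu)g_s/v+fT_s$, where
$$T_s=\frac{\chi}{v}P_{r+1}+\sum_{k=r+1}^s\lambda_k\Big\{P_{k+1}-\frac{x-\mu}vP_k\Big\}.$$
This polynomial has norm $O(h^{r+1})$, and it has $f_\mu$-mean zero by (1).

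In cases (i) and (ii), take
$$H=n(\bar x-\mu)(v^{-1}-v_0^{-1}),\qquad F_s=n\mathbb P_n(T_s/G_s).$$
Lemma 1 bounds $F_s$, since $\sqrt n\,e_s\le2$. To bound $H$, use $\sqrt n|\bar x-\mu|\le CW$ together with $\sqrt n|v-v_0|\le C(W+\tau_r)$, which follows from (4).

In case (iii), (8) and Lemma 4(c) give
$$D_r=n(\hat\mu-\mu)(v^{-1}-v_0^{-1})+\frac nv\{\chi(\theta)Y(\theta)-\chi(\hat\theta)Y(\hat\theta)\}.$$
Here $|v-v_0|\le C(|\theta-\hat\theta|+h^{r+1})$. By (2) and (3), $Y$ is uniformly Lipschitz on $\Theta$. Since $\chi(\theta)$ and $Y(\hat\theta)$ are both $O(h^{r+1})$, the expression in braces is $O(h^{r+1}|\theta-\hat\theta|)$. ∎

**Lemma 6.** Assume (P). Let $\omega$ be Lebesgue measure on $K$ plus surface measure on $\partial K$. In all three cases, for each fixed $k>0$,
$$\int e^{kW}q_s\,d\omega\le C_k,\qquad\text{and hence}\qquad \mathbb E_se^{kW}\le C_k .$$

*Proof.* For a fixed $\delta>0$ and small $h$, the ball of radius $\delta$ about $z_*$ lies in $K$, and $w\ge c$ on it. The sets $K_t=K\cap\{\rho\le t\}$ are convex neighbourhoods of $z_*$. We use three facts.

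* For $t\ge1$, contraction about $z_*$ by the factor $1/t$ maps $K_t$ into $K_1$. So $\operatorname{vol}K_t\le t^R\operatorname{vol}K_1$.
* Contraction by the factor $\delta/\operatorname{diam}K$ maps $K_1$ into its intersection with the ball. So $\int_{K_1}w\ge c\operatorname{vol}K_1$.
* The cone with vertex $z_*$ over $K_t\cap\partial K$ lies in $K_t$. Every supporting hyperplane of $K$ is at distance at least $\delta$ from $z_*$, so this cone has volume at least $(\delta/R)\operatorname{area}(K_t\cap\partial K)$.

The first and third facts give $\omega(K_t)\le Ct^R\operatorname{vol}K_1$. The second fact and (9) give $q_s\le Ce^{-c\rho^2}/\operatorname{vol}K_1$. The integral is therefore at most
$$C\sum_{j\ge1}j^Re^{k(1+j)-c(j-1)^2}<\infty.\qquad∎$$

**Lemma 7.** Suppose $|\ell_t-\ell_s|\le C\tau U$, where $\tau\le1$, $U\ge0$, and $\mathbb E_se^{kU}\le C_k$ for each $k$. Then
$$|q_t-q_s|\le C\tau e^{CU}q_s,\qquad \mathrm{TV}(\Pi_t,\Pi_s)\le C\tau .$$

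*Proof.* We have $q_t/q_s=e^{\ell_t-\ell_s}/\mathbb E_se^{\ell_t-\ell_s}$. The numerator is $1+O(\tau e^{CU})$. The denominator is $1+O(\tau)$, and it is bounded below by Jensen's inequality. ∎

## 6. Proof of Theorem A

**Step 1: a Stein identity.** Let $\mathcal N_m$ be the normal law with mean $m$ and variance $v_0/n$. We use the standard bound for Stein's equation ([10, Lemma 2.4], rescaled). For every Borel set $A$ there is a Lipschitz function $\phi$ with
$$\phi'(\mu)+\frac{n(m-\mu)}{v_0}\phi(\mu)=1_A(\mu)-\mathcal N_m(A)\quad\text{a.e.},\qquad \|\phi\|_\infty\le\sqrt{\frac{\pi v_0}{2n}}.$$

Apply the divergence theorem on $K$ to the Lipschitz field $\phi(\mu)\,w\,q_s\,\xi$. Since $\xi\mu=1$ and $\xi q_s=q_s\,\xi\ell_s$, we obtain
$$\Pi_s^\mu(A)-\mathcal N_m(A)=\int\phi\,q_s\,d\zeta-\mathbb E_s(\phi D_s).\tag{10}$$
Here, with $\mathbf n$ the outer normal,
$$d\zeta=w\,(\xi\cdot\mathbf n)\,d\mathrm{area}|_{\partial K}-\operatorname{div}(w\xi)\,dz|_K .$$
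The signed measure $\zeta$ does not depend on $s$, and $|\zeta|\le C\omega$ by Lemma 3. Lemmas 5 and 6 now give, in all three cases,
$$\mathrm{TV}(\Pi_s^\mu,\mathcal N_m)\le Cn^{-1/2}(1+\tau_r)=C(n^{-1/2}+h^{r+1}).\tag{11}$$

**Step 2: reduction to order $R$.** The asserted inequality is trivial if $\tau_R=\sqrt n\,h^{2r+4}>1$, so assume $\tau_R\le1$. Lemma 2(b) gives $|\ell_\infty-\ell_R|\le C\tau_RW$, with $W$ from case (ii). By Lemmas 6 and 7,
$$\mathrm{TV}(\Pi_\infty,\Pi_R)\le C\sqrt n\,h^{2r+4}.\tag{12}$$

**Step 3: the range $\tau_r\le1$.** The term $n^{-1/2}$ in (11) is too large here, but it cancels between the two posteriors. Cases (i) and (ii) have the same $m$, and hence the same $\phi$. Subtracting their identities (10) gives
$$\Pi_R^\mu(A)-\Pi_r^\mu(A)=\int\phi\,(q_R-q_r)(d\zeta-Hw\,dz)-\mathbb E_R(\phi F_R)+\mathbb E_r(\phi F_r).$$
Lemmas 2(b), 6 and 7 give $|q_R-q_r|\le C\tau_re^{CW}q_r$ throughout $K$, with $W$ from case (i). By Lemmas 5 and 6, each of the three terms is at most
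$$C\|\phi\|_\infty\tau_r\le Ch^{r+1}$$
in absolute value. In this range $\Psi(\sqrt n\,h^{2r+3})=O(h^{r+2})$, so (12) completes the proof.

**Step 4: the range $\tau_r>1$.** Now the bound in (11) is $O(h^{r+1})$. Cases (ii) and (iii), together with (12), give
$$\Delta=\mathrm{TV}(\mathcal N_{\bar x},\mathcal N_{\hat\mu})+O(h^{r+1}+\sqrt n\,h^{2r+4}).$$
By Lemma 4(c) and $v_0=V(\mu_0)+O(h^2)$,
$$\mathrm{TV}(\mathcal N_{\bar x},\mathcal N_{\hat\mu})=2\Phi\Big(\frac{\sqrt n|\hat\mu-\bar x|}{2\sqrt{v_0}}\Big)-1=\Psi(\sqrt n\,h^{2r+3})+O(h^{r+2}+\sqrt n\,h^{2r+4}).\tag{13}$$
This proves Theorem A. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Under (P′), the density $\pi(\mu\mid\nu)$ is bounded above and below. Hence $\Pi(|z-z_*|\le n^{-1/2})\ge cn^{-C}$. By (9),
$$q_s\le Cn^Ce^{-c\rho^2}\tag{14}$$
in all three cases. Splitting at a large multiple of $\rho=\sqrt{\log n}$ gives
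$$\mathbb E_s\exp(kW/\sqrt{\log n})\le C_k.\tag{15}$$

Take $\phi$ as in Step 1, and integrate by parts in $\mu$ for each fixed $\nu$. At the endpoints of $J$ we have $\rho\ge c\sqrt n$, so by (14) the boundary terms are $O(n^{-1/2})$. Thus
$$\Pi_s^\mu(A)-\mathcal N_m(A)=-\mathbb E_s\Big[\phi\Big\{\partial_\mu\log\pi+D_s-\sum_{j=2}^rb_jh^j\partial_{\lambda_j}\ell_s\Big\}\Big]+O(n^{-1/2}).$$
We have $|\partial_{\lambda_j}\ell_s|\le C\sqrt n\,W$. This follows from Lemma 1 in cases (i) and (ii), and from $\nabla\ell_r(\hat\theta)=0$ and Lemma 4(b) in case (iii). Lemma 5 and (15) therefore give, in all three cases,
$$\mathrm{TV}(\Pi_s^\mu,\mathcal N_m)\le C(n^{-1/2}+h^2)\log n.\tag{16}$$

We may assume $\tau_R\le1$ and $\tau_R\sqrt{\log n}\le1$, since otherwise the claim is trivial. Lemma 2(b) and Lemma 7, with $U=W/\sqrt{\log n}$, give
$$\mathrm{TV}(\Pi_\infty,\Pi_R)\le C\tau_R\sqrt{\log n}.$$
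If $\tau_r\le1$, apply (16) in cases (i) and (ii), and recall that $\Psi(\sqrt n\,h^{2r+3})=O(h^{r+2})$. If $\tau_r>1$, apply (16) in cases (ii) and (iii), and use (13). ∎

**Proof of Corollary C.** For $n\le1/h$, Lemma 2(b) gives $\sup|\ell_\infty-\ell_r|=O(h^r)$. So both $\Delta$ and $\Psi(\sqrt n\,h^{2r+3})$ tend to zero. For $1/h\le n\le h^{-4r-7}$, the error terms in Theorems A and B tend to zero.

Now let $h^{-4r-7}\le n\le h^{-L}$, so that $\Psi(\sqrt n\,h^{2r+3})\to1$. Put $\delta=|B|h^{2r+3}/2$. Then $e_R=o(\delta)$ and $n\delta^2\ge c/h$.

Under either prior condition, $\Pi(|z-z_0|\le n^{-1/2})\ge cn^{-C}$. So (6) gives
$$\Pi_\infty(|\mu-\mu_0|>\delta)\le Cn^C\exp(-cn\delta^2+Cne_R^2)\to0 .$$

On the other hand, Lemma 4(c) gives $|\hat\mu-\mu_0|=(2+o(1))\delta$. Case (iii) of (11) or (16), which places no restriction on $\tau_R$, then gives $\Pi_r(|\mu-\mu_0|>\delta)\to1$. Hence $\Delta\to1$. ∎

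## 8. Two further sharpness statements

**The term $h^{r+1}$ cannot be improved.** Fix the sample, and let $\mathbb E^\circ$ denote expectation under the probability measure proportional to $\prod_if(x_i;\mu)\,d\Pi$. The posterior $\Pi_r$ has density $1+O(h^2)$ relative to this measure. Uniformly in the parameters,
$$\ell_\infty-\ell_r=h^{r+1}a_{r+1}\sum_iP_{r+1}(x_i;\mu)+O(h^{r+2}).$$
Normalising and taking marginals gives
$$\frac{\Delta}{h^{r+1}}\to\tfrac12\,\mathbb E^\circ|u-\mathbb E^\circ u|,\qquad u(\mu)=\mathbb E_\Pi(a_{r+1}\mid\mu)\sum_iP_{r+1}(x_i;\mu).$$
Take the normal family and a prior satisfying (P), with $\mu$ independent of $\nu$ and $\mathbb E_\Pi a_{r+1}\ne0$. Then $u$ is a polynomial of degree $r+1$, so the limit is positive.

**Some condition on the prior is necessary.** Suppose $|\mathcal X|\ge r+2$. Choose $\nu_0,\nu_1\in\mathcal U$ whose first $r$ moments agree and whose moments of order $r+1$ differ. Take the $h$-dependent prior with equal masses at $(\mu_0,\nu_0)$ and $(\mu_0+h^L,\nu_1)$. Consider typical samples with $nh^{2r+2}\to\infty$.

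At the second atom $d_r=h^L$. By Lemma 2(a), the local posterior masses therefore tend to $(1/2,1/2)$.

At the same atom $d_R\ge ch^{r+1}$, while $e_R=o(h^{r+1})$. By (6), the exact posterior masses tend to $(1,0)$.

Hence $\Delta\to1/2$. No bound uniform over all priors can pass the moment-matching threshold $n\asymp\varepsilon^{-(r+1)}$, whereas under (P) or (P′) with $B\neq0$ the threshold is $n\asymp\varepsilon^{-(2r+3)}$.
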